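\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{Notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Order}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbf{G}_{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Sel}{\mathbf{Sel}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\Ver}{\mathsf{V}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Sbar}{\overline{S}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
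\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\title[A direct proof of the Weil-\'etale BSD formula]
{A direct proof of the Weil-\'etale Birch and Swinnerton-Dyer formula over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Weil-\'etale formula of Geisser and Suzuki for an
abelian variety with finite Tate-Shafarevich group over a global function field.
It uses neither the theorem of Kato and Trihan nor arithmetic duality.
\end{abstract}

\maketitle


\section{Introduction}

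Let $S$ be a proper smooth geometrically connected curve over a finite field
$k = \F_{q}$ of characteristic $p$, and $A$ an abelian variety over its function
field $K$. If the Tate-Shafarevich group $\Sha(A)$ is finite, then the Birch and
Swinnerton-Dyer formula for $A$ is a theorem. Its part prime to $p$ is due to
Schneider \cite{Sch82}, following Artin and Tate \cite{Tat68}. The $p$-part was
treated by Milne \cite{Mil75} in the setting of surfaces, by Bauer \cite{Bau92}
for abelian schemes over $S$, and by Kato-Trihan \cite{KT03} for all $A$.

Geisser and Suzuki recast the formula using the Weil-\'etale cohomology groups
$H_{W}^{\ast}(S, \cA)$ of the N\'eron model $\cA$. These groups form a complex
under cup product with the class $e \in H_{W}^{1}(k, \Z)$ that sends the
arithmetic Frobenius to $1$. Write $\chi(H_{W}^{\ast}(S, \cA), e)$ for the
alternating product of the orders of the cohomology groups of this complex,
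$\chi(S, \Lie(\cA))$ for the coherent Euler characteristic over $k$, and
$L(A, s)$ for the Hasse-Weil $L$-function with all its Euler factors.

\begin{Thm}[{\cite[Thm.\ 1.1]{GS20}}] \label{thm: main}
Suppose that $\Sha(A)$ is finite, and let $r$ be the rank of $A(K)$. Then the
groups $H_{W}^{\ast}(S, \cA)$ are finitely generated, $L(A, s)$ vanishes to order
exactly $r$ at $s = 1$, and
\[
	\lim_{s \to 1} \frac{L(A, s)}{(s - 1)^{r}}
	= \chi(H_{W}^{\ast}(S, \cA), e)^{-1} \cdot q^{\chi(S, \Lie(\cA))} \cdot (\log q)^{r}.
\]
\end{Thm}

The proof in \cite{GS20} rests on two long papers. The structure and duality
theorems of \cite{Suz20} convert the right-hand side into the classical
expression. The classical formula is then quoted from \cite{KT03}, where it is
proved by means of semistable reduction, logarithmic Dieudonn\'e crystals, their
syntomic complexes, and rigid cohomology with coefficients.

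In this paper we compute both sides directly, without these tools and without
passing through the classical formula. We replace $\cA$ by a smaller model $\cG$
whose Lie algebra has no global sections. The deformations of the trivial
$\cG$-torsor then form a formal Lie group of dimension $-\chi(S, \Lie(\cG))$.
It has a unipotent part and a part of finite height, and the $p$-part of the
theorem comes down to the fact that their dimensions add up to
$-\chi(S, \Lie(\cG))$. The first dimension is that of a Selmer scheme, which we
build from Picard schemes of curves (\S \ref{sec: Selmer}--\ref{sec: formal}). It
accounts for a power of $q$ in the Euler characteristic. The second accounts for
a power of $q$ in the $L$-value. It depends only on Frobenius eigenvalues, hence
only on the isogeny class of $A$, and so can be read off from a surface
(\S \ref{sec: eigenvalues}). All we need from crystalline cohomology are the
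theorems of Illusie and Katz-Messing for smooth projective surfaces, with constant
rational coefficients. All reduction types and all $p$ are treated alike.

Several ideas come from earlier work. The argument away from $p$ is essentially
that of \cite{Tat68} and \cite{Sch82}, and congruence conditions at the bad places
are also imposed in \cite{KT03}. The relation between a unipotent dimension and
Frobenius slopes was found for surfaces in \cite{Mil75}. For abelian varieties,
Ulmer \cite{Ulm19} deduced it from \cite{KT03}, and it is proved unconditionally
for Jacobians and in the semistable case in \cite{LLSTT21}. Comparing the Brauer
group with the unipotent part of a formal group goes back to Artin \cite{Art74}
and Artin-Mazur \cite{AM77}; see also \cite[Lem.\ 3.5]{GSY25}. Bragg-Olsson
\cite{BO21} prove representability of cohomology with finite flat coefficients in
any dimension. Our coefficients are neither finite nor flat, but over a curve a
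variant of B\'egueri's resolution \cite{Beg80} is enough. We combine it with the
factorization of an isogeny that Ghosh-Ray-Suzuki \cite{GRS24} use to prove
isogeny invariance of the formula. Finally, cutting out the $L$-function of $A$
from a surface by a projector is the approach of Kahn \cite{Kah14}.

\begin{Notation}
We write $q = p^{a}$. A bar denotes base change to an algebraic closure $\kbar$
of $k$, and $\phi$ is the arithmetic Frobenius. Group schemes are commutative,
except for general linear groups. An algebraic group is a group scheme of finite
type over $k$. Cohomology of group schemes is fppf cohomology; for smooth groups
we compute it on the small \'etale site. A complex $[\cF \to \cF']$ sits in
degrees $0$ and $1$.

The letter $l$ denotes any prime, and $|l|_{l} = l^{-1}$. For an abelian group
$T$ with $n$-torsion subgroups $T[n]$, we set
$V_{l} T = (\varprojlim T[l^{n}]) \otimes \Q$. We say that $T$ is of cofinite type
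if it is torsion and all $T[n]$ are finite. If $\phi$ acts on $T$ with finite
invariants $T^{\phi}$ and finite coinvariants $T_{\phi}$, we set
\[
	z(T) = \# T^{\phi} / \# T_{\phi}.
\]
This is multiplicative in short exact sequences and equals $1$ for finite $T$. By
Lang's theorem, $z(E(\kbar)) = \# E^{0}(k)$ for an algebraic group $E$.
\end{Notation}


\section{A smaller model}
\label{sec: model}

Let $D$ be a non-zero effective divisor on $S$ containing the places of bad
reduction, and $j \colon U \hookrightarrow S$ its complement. The Weil restriction
$\cA_{D} = \Res_{D / k}(\cA|_{D})$ is a smooth algebraic group. Let
$\cG = \cA(-D)$ be obtained by dilating the zero section along $D$, one point at a
time (\cite[\S 3.2]{BLR90}). This is a smooth separated model of $A$ of finite
type, and
\[
	\cG(T) = \Ker \bigl( \cA(T) \to \cA(T \times_{S} D) \bigr)
\]
for flat $S$-schemes $T$. Its fibers over $D$ are vector groups, and
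$\Lie(\cG) = \Lie(\cA)(-D)$. We have an exact sequence of \'etale sheaves on $S$
\begin{equation} \label{eq: dilatation}
	0 \to \cG \to \cA \to \cA|_{D} \to 0,
\end{equation}
and likewise for the identity component $\cA^{0}$.

The sections of $\cA \to S$ form a group scheme locally of finite type over $k$,
open in a Hilbert scheme. Let $A_{0}$ be its reduced identity component. By the
Lang-N\'eron theorem (\cite[Thm.\ 7.1]{Con06}), $A_{0}$ is an abelian variety,
namely the image of the $K / k$-trace, and $\cA(\Sbar) / A_{0}(\kbar)$ is finitely
generated. For large $D$ the map $A_{0} \to \cA_{D}$ is injective, so that
$\cG(\Sbar)$ is finitely generated. Enlarging $D$ further, we assume from now on
that
\[
	\Lambda := \cG(\Sbar) \text{ is free of finite rank}
	\quad \text{and} \quad
	H^{0}(S, \Lie(\cG)) = 0.
\]
Then $\phi$ has finite order on $\Lambda$, and $\Lambda^{\phi} = \cG(S)$ has rank
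$r$. Set
\[
	N^{i} = H^{i}(\Sbar, \cG), \qquad
	h = \dim H^{1}(S, \Lie(\cG)) = \dim \cA_{D} - \chi(S, \Lie(\cA)).
\]
Let $L(U, A, s)$ be the $L$-function with the Euler factors at $D$ removed.

\begin{Prop} \label{prop: geometric cohomology} \mbox{}
\begin{enumerate}
\item The groups $N^{1}$ and $N^{2}$ are torsion, $N^{2}$ is divisible, and
$N^{i} = 0$ for $i \ge 3$.
\item Let $l \ne p$. The $l$-primary parts of $N^{1}$ and $N^{2}$ are of cofinite
type. With $t = q^{1 - s}$ and $P_{i}(t) = \det(1 - \phi^{-1} t \mid V_{l} N^{i})$,
we have
\[
	L(U, A, s) = \det(1 - \phi^{-1} t \mid \Lambda) \cdot P_{1}(t) / P_{2}(t).
\]
\end{enumerate}
\end{Prop}

\begin{proof}
The sheaf $\cA$ is the direct image of $A$ from the generic point, and higher
Galois cohomology is torsion. Since $\cA_{D}(\kbar)$ is torsion too, $N^{i}$ is
torsion for $i \ge 1$.

For $l \ne p$, multiplication by $l^{n}$ on $\cG$ is \'etale and surjective with
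kernel $j_{!} \cA[l^{n}]$. This gives exact sequences
\[
	0 \to N^{i - 1} / l^{n} \to H_{c}^{i}(\overline{U}, \cA[l^{n}]) \to N^{i}[l^{n}] \to 0,
\]
whose middle terms are finite, and zero for $i \ge 3$. The complex
$[\cG \overset{p}{\to} \cG]$ also has no cohomology on $\Sbar$ in degrees $\ge 3$,
because its \'etale cohomology sheaves are killed by $p$ and $\Sbar$ has
$p$-cohomological dimension at most $1$ (\cite[X, 5.2]{AGV73}). So multiplication
by any prime is surjective on $N^{2}$ and injective on $N^{i}$ for $i \ge 3$,
which proves (1).

In the limit, $H_{c}^{1}(\overline{U}, V_{l} A)$ is an extension of $V_{l} N^{1}$
by $\Lambda \otimes \Q_{l}$, and $H_{c}^{2}(\overline{U}, V_{l} A) = V_{l} N^{2}$.
The first $l$-adic cohomology of $A$ is isomorphic to $V_{l} A(-1)$, so (2) is
Grothendieck's trace formula.
\end{proof}


\section{Selmer schemes}
\label{sec: Selmer}

For a complex $\cF$ of group schemes over $S$, let $\bH^{i}(\cF)$ be the fppf
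sheaf on $k$-schemes associated with $T \mapsto H^{i}(S \times T, \cF)$. Let $\cC$
be the class of sheaves represented by a group scheme locally of finite type over
$k$ with finitely generated group of geometric components. Homomorphisms between
such groups have closed image: the $\kbar$-points of an algebraic group are
torsion, so a finitely generated group of points meets the identity component in
a finite group. It follows that $\cC$ is closed under cokernels, as well as under
kernels and extensions. An object of $\cC$ killed by a positive integer is an
algebraic group.

We use two results of Anantharaman on flat separated group schemes of finite type
over $S$. The quotient of such a group by a flat closed subgroup is again such a
group, and such a group is affine over $S$ if its generic fiber is affine
(\cite[Thm.\ 4.C, Prop.\ 2.3.1]{Ana73}).

\begin{Prop} \label{prop: affine groups}
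Let $\cF$ be a flat affine group scheme of finite type over $S$.
\begin{enumerate}
\item There is an exact sequence
$0 \to \cF \to \Res_{Z / S} \Gm \to \cF' \to 0$ with $Z$ finite flat over $S$ and
$\cF'$ flat affine of finite type.
\item The sheaves $\bH^{0}(\cF)$ and $\bH^{1}(\cF)$ belong to $\cC$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) The coordinate algebra of $\cF$ is the union of its coherent
subrepresentations, which are vector bundles. One of them, say $\mathcal{V}$,
generates the algebra and so gives a closed immersion
$\cF \hookrightarrow \mathrm{GL}(\mathcal{V})$. The linear span of the subscheme
$\cF_{K}$ in $\End(\mathcal{V}_{K})$ is a commutative algebra, being the image of
the dual of the coordinate ring. Intersect it with the endomorphism bundle of
$\mathcal{V}$. The result is a subbundle and a commutative $\Order_{S}$-algebra;
let $Z$ be its spectrum. By flatness, $\cF$ is a closed subgroup of its unit group
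$\Res_{Z / S} \Gm$. The quotient is affine by the results just quoted.

(2) Iterating (1), we get a resolution
$0 \to \cF \to \mathcal{H}^{0} \to \mathcal{H}^{1} \to \cdots$ with
$\mathcal{H}^{i} = \Res_{Z_{i} / S} \Gm$, and a spectral sequence
$E_{1}^{i j} = \bH^{j}(\mathcal{H}^{i}) \Rightarrow \bH^{i + j}(\cF)$. Here
$E_{1}^{i 0}$ is the unit group of the finite $k$-algebra
$\Gamma(Z_{i}, \Order)$, and $E_{1}^{i 1}$ is the Picard scheme of the proper
curve $Z_{i}$. Both lie in $\cC$ (\cite[\S 8.2, \S 9.2]{BLR90}). We conclude by
$\bH^{0}(\cF) = E_{2}^{0 0}$ and the exact sequence
$0 \to E_{2}^{1 0} \to \bH^{1}(\cF) \to E_{2}^{0 1} \to E_{2}^{2 0}$.
\end{proof}

\begin{Prop} \label{prop: Selmer scheme}
For each $n \ge 1$, the functor
$T \mapsto H^{1}(S \times T, [\cG \overset{n}{\to} \cG])$ is represented by an
algebraic group $\Sel_{n}$.
\end{Prop}

\begin{proof}
Let $\cF$ be the schematic closure of $A[n]$ in $\cG$. It is flat and affine over
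$S$. Multiplication by $n$ factors through the smooth group $\cG' = \cG / \cF$,
and $\cG' \to \cG$ is an isomorphism over $U$. We have a distinguished triangle
\[
	\cF \to [\cG \overset{n}{\to} \cG] \to [\cG' \to \cG].
\]

We first treat the last term. For a large multiple $D'$ of $D$, the map
$\cG(-D') \to \cG$ factors through $\cG'$. Indeed, near a point of $D$ with
uniformizer $\pi$, affine coordinates on $\cG'$ that vanish on the zero section
have the form $x / (\pi^{c} + y)$, with $x$ and $y$ in the ideal of the zero
section of $\cG$. They become regular along the special fiber once $x$ and $y$ are
divisible by $\pi^{c + 1}$. Hence on the small \'etale site of $S \times T$, whose
objects are flat over $S$, the map $\cG' \to \cG$ is injective and has the same
cokernel as $\cG'|_{D'} \to \cG|_{D'}$. Thus $\bH^{0}([\cG' \to \cG]) = 0$, and
\[
	\bQ := \bH^{1}([\cG' \to \cG])
	= \Coker(\Res_{D' / k} \cG' \to \Res_{D' / k} \cG)
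\]
is an algebraic group.

In particular $\bH^{0}([\cG \overset{n}{\to} \cG]) = \bH^{0}(\cF)$. This group
scheme is zero, since its $\kbar$-points lie in $\Lambda[n]$ and its Lie algebra
lies in $H^{0}(S, \Lie(\cG))$. By the Leray spectral sequence, our functor is
therefore the sheaf $\Sel_{n} = \bH^{1}([\cG \overset{n}{\to} \cG])$. It is killed
by $n$ and fits in an exact sequence
\[
	0 \to \bH^{1}(\cF) \to \Sel_{n} \to \bQ \overset{\delta}{\to} \bH^{2}(\cF).
\]
It remains to see that $\Ker(\delta) \in \cC$. Take $Z$ and $\cF'$ as in
Prop.\ \ref{prop: affine groups}. The kernel of
$\bH^{2}(\cF) \to \bH^{2}(\Res_{Z / S} \Gm)$ is the cokernel of
$\Pic_{Z / k} \to \bH^{1}(\cF')$, which lies in $\cC$. So it is enough to show
that $\delta$ lands in this kernel.

The smooth scheme $T = \Res_{D' / k} \cG$ covers $\bQ$, and its map to
$\bH^{2}(\Res_{Z / S} \Gm)$ is given by a class in $H^{2}(Z \times T, \Gm)$ that
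vanishes over $U$. This class comes from cohomology with supports over $D$. After
strict henselization of $T$ at a closed point, the group with supports becomes, by
excision, a finite sum of groups $\Pic(R[1 / \pi])$, where $R$ is a strict local
ring of $Z \times T$ over a point of $D$ with uniformizer $\pi$. These groups are
zero. Indeed, if $\widetilde{Z}$ is the normalization of $Z_{\mathrm{red}}$, then
$R[1 / \pi]_{\mathrm{red}}$ is a localization of a finite product of strict local
rings of the smooth scheme $\widetilde{Z} \times T$, and such local rings are
factorial. So the class vanishes \'etale locally on $T$, as required.
\end{proof}


\section{Formal groups}
\label{sec: formal}

We recall the functors of Artin-Mazur \cite[II]{AM77}. Let $H$ be a smooth group
scheme over a proper $k$-scheme $Y$. For a finite local $k$-algebra $R$ with
residue field $k$, let $\widehat{H}_{R}$ be the sheaf
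$Y' \mapsto \Ker(H(Y' \otimes_{k} R) \to H(Y'))$ on $Y$. It is a successive
extension of copies of $\Lie(H)$. Hence the groups
\[
	\Phi^{i}(Y, H)(R) = H^{i}(Y, \widehat{H}_{R})
\]
are finite, and are the same for the Zariski and the \'etale topology.

The Cartier ring of $k$ acts on the pro-sheaf $\{\widehat{H}_{k[x] / x^{n}}\}_{n}$,
hence on the profinite group of curves
$\varprojlim_{n} \Phi^{i}(Y, H)(k[x] / x^{n})$. The $p$-typical curves form a
direct summand. Let $M^{i}(Y, H)$ be this summand tensored with $\Q$. It is a
vector space over $W(k)[1 / p]$ with a Verschiebung $\Ver$, and $\Ver^{a}$ is
linear. If $\Phi^{i}(Y, H)$ is a formal Lie group, then $M^{i}(Y, H)$ is its
rational Cartier module. Also
\[
	M^{i}(Y, \Gm) = H^{i}(Y, W \Order_{Y}) \otimes \Q.
\]
The $p$-typical summand is the quotient of the group of curves by the closed
subgroup generated by the images of the substitutions $x \mapsto x^{l}$,
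$l \ne p$. The operator $\Ver$ acts by $x \mapsto x^{p}$, and the Teichm\"uller
lift of $c \in k$ by $x \mapsto c x$. So any homomorphism between functors of the
form $\Phi^{i}(Y, H)$ induces a linear map, commuting with $\Ver$, between the
spaces $M^{i}(Y, H)$.

\begin{Prop} \label{prop: unipotent part}
The space $M^{1}(S, \cG)$ is finite-dimensional. Define $\theta$ by
\[
	|\det(\Ver^{a} \mid M^{1}(S, \cG))|_{p} = q^{-\theta}.
\]
Then there are a smooth connected unipotent algebraic group $\mathbf{N}$ of
dimension $h - \theta$ and a $\phi$-equivariant injection
$\mathbf{N}(\kbar) \hookrightarrow N^{1}$ with cokernel of cofinite type.
\end{Prop}

\begin{proof}
The sheaves $\widehat{\cG}_{R}$ have cohomology only in degree $1$. Hence
$\Phi = \Phi^{1}(S, \cG)$ preserves surjections, and fiber products along
surjections. By Schlessinger's criterion it is a formal Lie group of dimension
$h$. Like any formal Lie group over a perfect field, it sits in an exact sequence
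of formal Lie groups
\[
	0 \to \Phi' \to \Phi \to \Phi'' \to 0
\]
with $\Phi'$ killed by a power of $p$ and $\Phi''$ of finite height
(\cite[\S 28.3]{Haz78}). The Cartier module $M''$ of $\Phi''$ is finite free over
$W(k)$ and spans $M^{1}(S, \cG)$. Since
$\dim \Phi'' = \dim_{k} M'' / \Ver M''$, we get $\dim \Phi'' = \theta$.

Let $n$ be a power of $p$ that kills $\Phi'$. The formal completion of $\Sel_{n}$
at the origin is the functor
\[
	R \mapsto H^{1}(S, [\widehat{\cG}_{R} \overset{n}{\to} \widehat{\cG}_{R}]) = \Phi(R)[n].
\]
It lies between $\Phi'$ and the inverse image of the finite group scheme
$\Phi''[n]$. Therefore $\dim \Sel_{n} = h - \theta$. On the other hand, we have an
exact sequence
\[
	0 \to \Lambda / n \to \Sel_{n}(\kbar) \to N^{1}[n] \to 0.
\]
So $\Sel_{n} \to \Sel_{p n}$ has finite kernel, and by dimension it is surjective
on identity components. The image of $\Sel_{n}^{0}(\kbar)$ in $N^{1}$ is thus the
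same for all such $n$, and it has finite index in each $N^{1}[n]$. It is the group
of points of a quotient $\mathbf{N}$ of $(\Sel_{n}^{0})_{\mathrm{red}}$ by a finite
subgroup, and $\mathbf{N}$ is unipotent because $n$ kills it. The $p$-torsion of
$N^{1} / \mathbf{N}(\kbar)$ lies in the finite group
$N^{1}[p n] / \mathbf{N}(\kbar)$. The other primes are covered by
Prop.\ \ref{prop: geometric cohomology}.
\end{proof}


\section{Frobenius eigenvalues}
\label{sec: eigenvalues}

Let $T$ be an abelian group with an action of $\phi$, and $M$ a
$W(k)[1 / p]$-vector space with an operator $\Ver$ as above. Let $P \in \Q[t]$
have constant term $1$. We say that the pair $(T, M)$ \emph{has polynomial} $P$ if
$M$ and all $V_{l} T$ are finite-dimensional and, counting multiplicities,
\begin{itemize}
\item[(a)] for each $l \ne p$, the eigenvalues of $\phi$ on $V_{l} T$ are the
roots of $P$;
\item[(b)] the eigenvalues of $\phi$ on $V_{p} T$ are the roots $\beta$ of $P$
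with $|\beta|_{p} = 1$;
\item[(c)] the eigenvalues of $\Ver^{a}$ on $M$ are the roots $\beta$ of $P$ with
$|\beta|_{p} < 1$.
\end{itemize}
Our aim is to show that $(N^{i}, M^{i}(S, \cG))$ has polynomial $P_{i}$.

The classical example is a smooth connected algebraic group $E$ with its rational
Cartier module $M(E)$. The pair $(E(\kbar), M(E))$ has a polynomial $P_{E}$, and
\begin{equation} \label{eq: point count}
	P_{E}(1) = \# E(k) / q^{\dim E}.
\end{equation}
Indeed, the theorems of Chevalley and Lang reduce this to unipotent groups, where
$P_{E} = 1$, and to tori and abelian varieties. For these,
\eqref{eq: point count} is the usual point count. The Frobenius endomorphism acts
as $\phi$ on points and as $\Ver^{a}$ on curves, and it has the same
characteristic polynomial on $V_{l} E(\kbar)$, $l \ne p$, as on the Dieudonn\'e
module of $E[p^{\infty}]$ (see \cite[Chap.\ V]{Dem72} for abelian varieties). The
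\'etale and connected parts of $E[p^{\infty}]$ give (b) and (c).

Next we recall what we need about a smooth projective surface $Y$ over $k$. For
$j = 2, 3$, let $\sH_{l}^{j}(Y)$ be $H^{j}(\overline{Y}, \Q_{l}(1))$ if $l \ne p$
and $H_{\mathrm{crys}}^{j}(\overline{Y} / W(\kbar)) \otimes \Q$ if $l = p$, in both
cases taken modulo the span of the divisor classes when $j = 2$. On
$\sH_{p}^{j}(Y)$, let $\phi$ be the linear operator $q (\mathrm{Fr}^{\ast})^{-1}$,
where $\mathrm{Fr}$ is the $q$-th power Frobenius endomorphism of $Y$. The same
formula describes $\phi$ for $l \ne p$. The following hold, and the
identifications are compatible with pullback.
\begin{itemize}
\item[(A)] For $l \ne p$, we have $V_{l} H^{j}(\overline{Y}, \Gm) = \sH_{l}^{j}(Y)$.
\item[(B)] After extension of scalars, $V_{p} H^{j}(\overline{Y}, \Gm)$ with $\phi$
is the part of $\sH_{p}^{j}(Y)$ where the eigenvalues of $\phi$ have absolute
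value $1$, and $M^{j}(Y, \Gm)$ with $\Ver^{a}$ is the part where they have
absolute value $< 1$.
\item[(C)] If $Y$ is geometrically connected, then the trace of a two-dimensional
algebraic cycle on $Y \times Y$ acting on $\sH_{l}^{j}(Y)$ is a rational number
independent of $l$, the case $l = p$ included.
\end{itemize}
Statement (B) comes from Illusie's theorems that $H^{j}(\overline{Y}, \Q_{p}(1))$
is the kernel of $F - p$ on rational crystalline cohomology and that
$H^{j}(Y, W \Order) \otimes \Q$ is the part of slopes $< 1$
(\cite[II, 5.5, 3.5]{Ill79}). To pass to $\Gm$ in (A) and (B), use the Kummer
sequence. It presents $H^{j}(\overline{Y}, \Z_{l}(1))$ as an extension of the Tate
module of $H^{j}(\overline{Y}, \Gm)$ by the $l$-adic completion of
$H^{j - 1}(\overline{Y}, \Gm)$. For $j = 2$, this completion is
$\NS(\overline{Y}) \otimes \Z_{l}$. For $j = 3$, it is the completion of a torsion
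group, hence of a direct sum of finite cyclic groups; having finite rank, it has
finite exponent. Statement (C) is the theorem of Katz-Messing
\cite[Thm.\ 2]{KM74}, with the cycle classes of \cite{GM87}, after subtracting the
trace on $\NS(\overline{Y}) \otimes \Q$ when $j = 2$.

\begin{Prop} \label{prop: eigenvalues}
For $i = 1, 2$, the pair $(H^{i}(\Sbar, \cA^{0}), M^{i}(S, \cA^{0}))$ has a
polynomial $Q_{i}$. The complex roots of $Q_{1}$ have absolute value $1$.
\end{Prop}

\begin{proof}
We may assume $A \ne 0$. By Bertini's theorem, $A$ contains a smooth geometrically
connected complete intersection curve $C$ through the origin. It meets every
non-zero effective divisor, so it lies in no proper abelian subvariety, and its
Jacobian $J$ maps onto $A$. Choose $A \to J$ such that the composite
$A \to J \to A$ is multiplication by an integer $m \ge 1$, and let $\varepsilon$ be
the composite $J \to A \to J$.

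Let $X \to S$ be a regular projective model of $C$, and $\cJ$ the N\'eron model of
$J$. Since $X \to S$ has a section, $\Pic_{X / S}^{0} = \cJ^{0}$
(\cite[\S 9.5, Thm.\ 4]{BLR90}), and the section gives an inclusion
\[
	\cP := \cJ^{0} \oplus \Z \hookrightarrow \Pic_{X / S}.
\]
On $\Sbar$, its cokernel is supported at finitely many points and has finitely
generated stalks. Extend $\varepsilon$ to $\cP$ by zero on $\Z$. Then
$\varepsilon / m$ is a projector on $V_{l} H^{i}(\Sbar, \cP)$ and on
$M^{i}(S, \cP)$, and its images are the corresponding spaces for $\cA^{0}$.

For any smooth projective surface $Y$ with a flat morphism $f \colon Y \to S$, we
have $R^{j} f_{\ast} \Gm = 0$ for $j \ge 2$ by Artin's theorem
(\cite[Cor.\ 3.2]{Gro68}), and $H^{j}(\Sbar, f_{\ast} \Gm) = 0$ for $j \ge 2$ by
Tsen's theorem. The same vanishings hold for $\widehat{\mathbf{G}}_{m, R}$ in the
Zariski topology of $S$, by d\'evissage to coherent sheaves. The Leray spectral
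sequences give isomorphisms
\begin{equation} \label{eq: Leray}
\begin{split}
	H^{i + 1}(\overline{Y}, \Gm) &\cong H^{i}(\Sbar, R^{1} f_{\ast} \Gm), \\
	\Phi^{i + 1}(Y, \Gm)(R) &\cong H^{i}(S, R^{1} f_{\ast} \widehat{\mathbf{G}}_{m, R}),
\end{split}
\end{equation}
natural in $Y / S$ and $R$. Take $Y = X$. Then
$R^{1} f_{\ast} \widehat{\mathbf{G}}_{m, R} = \widehat{\cP}_{R}$, and
$H^{i}(\Sbar, \cP) \to H^{i}(\Sbar, R^{1} f_{\ast} \Gm)$ is surjective with finitely
generated torsion kernel. So for all $l$,
\begin{equation} \label{eq: Jacobian and surface}
	V_{l} H^{i}(\Sbar, \cP) \cong V_{l} H^{i + 1}(\overline{X}, \Gm), \qquad
	M^{i}(S, \cP) \cong M^{i + 1}(X, \Gm).
\end{equation}
By (A) and (B), we may view these spaces inside the $\sH_{l}^{i + 1}(X)$.

We claim that a single algebraic correspondence on $X$ induces $\varepsilon$ on all
of them. The morphism $C \to \Pic_{C / K}$, $x \mapsto \varepsilon(\Order(x))$, is
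given by a line bundle $\Order(\Delta)$ on $C \times C$. We may take $\Delta$ to be
a difference of two integral very ample curves, which are finite flat over the
second factor. Then $\varepsilon(\cL)$ is the norm of $\mathrm{pr}_{1}^{\ast} \cL$
from $\Delta$ to the second factor, since these two endomorphisms of the smooth
group $\Pic_{C / K}$ agree on classes of geometric points. Choose a finite cover
$g \colon C' \to C$ of the second factor by a regular integral curve over which
$\Delta$ becomes a sum of graphs of morphisms $g_{\nu} \colon C' \to C$, with
coefficients $n_{\nu} \in \Z$. Norms commute with base change and are additive in
the divisor, so
\begin{equation} \label{eq: correspondence}
	g^{\ast} \circ \varepsilon = \sum_{\nu} n_{\nu} g_{\nu}^{\ast}
\end{equation}
as maps $\Pic(C_{T}) \to \Pic(C'_{T})$ for every Artinian $K$-scheme $T$.

By resolution of singularities of surfaces, $C'$ has a regular projective model
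$f' \colon X' \to S$ such that $g$ and the $g_{\nu}$ extend to morphisms
$X' \to X$. The difference of the two sides of \eqref{eq: correspondence} defines
maps of sheaves
\[
	\cP \to R^{1} f'_{\ast} \Gm \text{ on } \Sbar_{\mathrm{et}}, \qquad
	\widehat{\cP}_{R} \to R^{1} f'_{\ast} \widehat{\mathbf{G}}_{m, R} \text{ on } S_{\mathrm{Zar}},
\]
which vanish on the generic stalks. Their images are sums of skyscraper sheaves,
so they induce zero on $H^{i}$ for $i \ge 1$. By \eqref{eq: Leray}, the identity
\eqref{eq: correspondence} therefore holds as maps from the spaces
\eqref{eq: Jacobian and surface} to $\sH_{l}^{i + 1}(X')$. The Gysin map $g_{\ast}$
preserves divisor classes and satisfies $g_{\ast} g^{\ast} = \deg g$. Hence
\[
	\Pi = \frac{1}{m \deg g} \sum_{\nu} n_{\nu} g_{\ast} g_{\nu}^{\ast}
\]
acts on the spaces \eqref{eq: Jacobian and surface} as $\varepsilon / m$. This
proves the claim.

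The correspondence $\Pi$ is defined over $k$, so it commutes with $\phi$. By (C),
for $n \ge 0$ the number $\tau_{n} = \tr(\Pi \phi^{-n} \mid \sH_{l}^{i + 1}(X))$ is
rational and independent of $l$. For $l \ne p$, it is the trace of $\phi^{-n}$ on
$V_{l} H^{i}(\Sbar, \cA^{0})$. So (a) holds for some $Q_{i} \in \Q[t]$. For
$l = p$, we have $\tau_{n} = \sum_{\beta} c_{\beta} \beta^{-n}$, where $c_{\beta}$
is the trace of $\Pi$ on the generalized $\beta$-eigenspace of $\phi$. The
sequences $(\beta^{-n})_{n}$ are linearly independent, so $c_{\beta}$ is the
multiplicity of $\beta$ as a root of $Q_{i}$. By (B) and the claim, $c_{\beta}$ is
also the multiplicity of $\beta$ on $V_{p} H^{i}(\Sbar, \cA^{0})$ if
$|\beta|_{p} = 1$, and on $M^{i}(S, \cA^{0})$ if $|\beta|_{p} < 1$. This proves (b)
and (c). The last assertion is the Riemann hypothesis for
$H^{2}(\overline{X}, \Q_{l}(1))$ (\cite{Del74}).
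\end{proof}

\begin{Cor} \label{cor: eigenvalues}
For $i = 1, 2$, the pair $(N^{i}, M^{i}(S, \cG))$ has polynomial $P_{i}$. Moreover
$P_{1}(1) \ge 0$ and $P_{2}(1) > 0$.
\end{Cor}

\begin{proof}
Let $E = \cA_{D}^{0} / A_{0}$. Since $k[[x]]$ is reduced, we have
$M^{0}(S, \cA^{0}) = M(A_{0})$. Thus \eqref{eq: dilatation} for $\cA^{0}$, and its
analogue for the sheaves $\widehat{H}_{R}$, give exact sequences
\begin{gather*}
	E(\kbar) \to N^{1} \to H^{1}(\Sbar, \cA^{0}) \to 0, \\
	0 \to M(E) \to M^{1}(S, \cG) \to M^{1}(S, \cA^{0}) \to 0,
\end{gather*}
and isomorphisms in degree $2$. The group $E(\kbar)$ is divisible up to a group of
finite exponent, and its map to $N^{1}$ has finitely generated, hence finite,
kernel. So $V_{l}$ turns the first line into a short exact sequence. This proves
the first assertion, with $P_{1} = P_{E} Q_{1}$ and $P_{2} = Q_{2}$.

We have $P_{E}(1) > 0$ by \eqref{eq: point count}, and $Q_{1}(1) \ge 0$ because
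$Q_{1}$ has no root in $[0, 1)$. For $l \ne p$, Poincar\'e duality and a
polarization make $V_{l} N^{2} = H_{c}^{2}(\overline{U}, V_{l} A)$ dual to
$H^{0}(\overline{U}, V_{l} A) = V_{l} A_{0}(\kbar)$. Hence
$P_{2}(1) = \det(1 - \phi \mid V_{l} A_{0}(\kbar)) = \# A_{0}(k)$.
\end{proof}


\section{Finite generation and Euler characteristics}
\label{sec: Euler}

From here on we assume that $\Sha(A)$ is finite. For an \'etale sheaf $\cF$ on
$S$, there are exact sequences
\begin{gather}
	0 \to H^{i - 1}(\Sbar, \cF)_{\phi} \to H_{W}^{i}(S, \cF) \to H^{i}(\Sbar, \cF)^{\phi} \to 0,
	\label{eq: descent} \\
	0 \to H^{1}(S, \cF) \to H_{W}^{1}(S, \cF) \to \cF(S) \otimes \Q,
	\label{eq: etale and Weil etale}
\end{gather}
and in terms of the first one, $e$ is the canonical map from invariants to
coinvariants (\cite[Cor.\ 5.2, \S 6]{Gei04}).

\begin{Prop} \label{prop: finite generation}
The group $H_{W}^{1}(S, \cG)$ is finitely generated, and $(N^{1})^{\phi}$ is
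finite.
\end{Prop}

\begin{proof}
The fibers of $\cG$ are connected, so a $\cG$-torsor is trivial over each
completed local ring of $S$ by Lang's theorem and Hensel's lemma. Hence the image
of $H^{1}(S, \cG)$ in $H^{1}(S, \cA) \subset H^{1}(K, A)$ lies in $\Sha(A)$. The
kernel is a quotient of $\cA_{D}(k)$. So $H^{1}(S, \cG)$ is finite, and by
\eqref{eq: etale and Weil etale} so is the torsion subgroup of $H_{W}^{1}(S, \cG)$.

Let $B$ be the dual abelian variety. A point of $B(K)$ is an extension of $A$ by
$\Gm$, and it prolongs uniquely to an extension of $\cA^{0}$ by $\Gm$
(\cite[VIII, 7.1]{Gro72}). Pull it back to $\cG$ and form the composite
\[
	H_{W}^{1}(S, \cG) \to H_{W}^{2}(S, \Gm) = \Pic(\Sbar)_{\phi} \overset{\deg}{\to} \Z,
\]
where the first arrow is the connecting map. This defines
$\lambda \colon H_{W}^{1}(S, \cG) \to \Hom(B(K), \Z)$. Up to sign,
$\lambda \circ e$ is given by the degree of the connecting map
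$\cG(S) \to \Pic(S)$. This is the N\'eron-Tate pairing divided by $\log q$, which
is non-degenerate (\cite[Lem.\ 9, Satz 11]{Sch82}). Now $N^{1}$ is torsion and
$\phi$ has finite order on $\Lambda$, so $e \colon \cG(S) \to H_{W}^{1}(S, \cG)$ is
an isomorphism after tensoring with $\Q$. Therefore $\Ker(\lambda)$ is torsion,
hence finite. This gives the first assertion, and the second follows by
\eqref{eq: descent}.
\end{proof}

\begin{Prop} \label{prop: z}
The invariants and coinvariants of $N^{1}$ and $N^{2}$ are finite,
$(N^{2})_{\phi} = 0$, and
\[
	z(N^{1}) = q^{h} P_{1}(1), \qquad z(N^{2}) = P_{2}(1).
\]
\end{Prop}

\begin{proof}
An $l$-primary group $T$ of cofinite type is divisible up to a finite group. So
$T^{\phi}$ is finite if and only if $1$ is not an eigenvalue of $\phi$ on
$V_{l} T$, and in that case
\begin{equation} \label{eq: z and det}
	z(T) = |\det(1 - \phi^{-1} \mid V_{l} T)|_{l}^{-1} \ge 1.
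\end{equation}
By Prop.\ \ref{prop: finite generation} and Cor.\ \ref{cor: eigenvalues}, it
follows that $P_{1}(1)$ and $P_{2}(1)$ are positive rational numbers. Write
$N_{l}^{i}$ for the $l$-primary part of $N^{i}$. For $l \ne p$, we get
$z(N_{l}^{i}) = |P_{i}(1)|_{l}^{-1}$.

At $p$, a root $\beta$ of $P_{i}$ contributes to $P_{i}(1)$ the factor
$1 - \beta^{-1}$, whose absolute value is $1$ if $|\beta|_{p} > 1$ and
$|\beta|_{p}^{-1}$ if $|\beta|_{p} < 1$. So Cor.\ \ref{cor: eigenvalues} gives
\[
	|P_{i}(1)|_{p}^{-1}
	= |\det(1 - \phi^{-1} \mid V_{p} N^{i})|_{p}^{-1}
	\cdot |\det(\Ver^{a} \mid M^{i}(S, \cG))|_{p}.
\]
For $i = 1$, the last factor is $q^{-\theta}$. Apply \eqref{eq: z and det} to the
quotient $N_{p}^{1} / \mathbf{N}(\kbar)$ of Prop.\ \ref{prop: unipotent part}, which
has the same $V_{p}$ as $N^{1}$. Since $\# \mathbf{N}(k) = q^{h - \theta}$, we obtain
\[
	z(N_{p}^{1}) = q^{h - \theta} \cdot q^{\theta} |P_{1}(1)|_{p}^{-1}
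	= |q^{h} P_{1}(1)|_{p}^{-1}.
\]
For $i = 2$, we have $M^{2}(S, \cG) = 0$ because $S$ is a curve. The group
$N_{p}^{2}$ is divisible with finite-dimensional $V_{p}$, hence of cofinite type.
Thus $z(N_{p}^{2}) = |P_{2}(1)|_{p}^{-1}$.

The group $(N^{1})_{\phi}$ is finite, since $(N^{1})^{\phi}$ is finite and
$z(N_{l}^{1}) \ge 1$ for all $l$. Each $(N_{l}^{2})_{\phi}$ is finite and divisible,
hence zero. Taking the product over all $l$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{thm: main}]
By \eqref{eq: descent} and the last two propositions, the groups
$H_{W}^{i}(S, \cG)$ are finitely generated, finite for $i = 2$, and zero for
$i \ge 3$. The Weil-\'etale cohomology of $\cA|_{D}$ consists of the finite groups
$\cA_{D}(\kbar)^{\phi}$ and $\cA_{D}(\kbar)_{\phi}$. So by \eqref{eq: dilatation},
the groups $H_{W}^{i}(S, \cA)$ have the same three properties. For $\cF = \cG$ or
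$\cA$, let $e_{0}$ be the map $e \colon H_{W}^{0}(S, \cF) \to H_{W}^{1}(S, \cF)$.
Then
\begin{equation} \label{eq: chi}
	\chi(\cF) := \chi(H_{W}^{\ast}(S, \cF), e)
	= \frac{\# \Ker(e_{0})}{\# \Coker(e_{0})} \cdot \# H_{W}^{2}(S, \cF).
\end{equation}

For $\cG$, the map $e_{0}$ is the injection
$\Lambda^{\phi} \to \Lambda_{\phi} \subset H_{W}^{1}(S, \cG)$. The index of
$\Lambda^{\phi}$ in $\Lambda_{\phi}$ is
$\rho = \det(1 - \phi^{-1} \mid \Lambda / \Lambda^{\phi})$; this determinant is
positive because the eigenvalues are roots of unity different from $1$. By
\eqref{eq: descent} and Prop.\ \ref{prop: z},
\[
	\chi(\cG)^{-1} = \rho \cdot \frac{z(N^{1})}{z(N^{2})}
	= q^{h} \cdot \rho \cdot \frac{P_{1}(1)}{P_{2}(1)}.
\]
Comparing with Prop.\ \ref{prop: geometric cohomology}, we find
\begin{equation} \label{eq: formula for G}
	\lim_{s \to 1} \frac{L(U, A, s)}{(1 - q^{1 - s})^{r}} = \chi(\cG)^{-1} \cdot q^{-h}.
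\end{equation}

Finally we restore the places in $D$. The maps
$H_{W}^{i}(S, \cG) \to H_{W}^{i}(S, \cA)$ commute with $e$, and
$\# \Ker / \# \Coker$ is multiplicative under composition. So \eqref{eq: chi} and
the long exact sequence of \eqref{eq: dilatation} give
\[
	\chi(\cA) = \chi(\cG) \cdot z(\cA_{D}(\kbar)) = \chi(\cG) \cdot \# \cA_{D}^{0}(k).
\]
For $l \ne p$, the inertia invariants of $V_{l} A$ at a place are the rational
Tate module of the fiber of $\cA$ there (\cite[Lem.\ 2]{ST68}). Hence
$L(U, A, s) = L(A, s) \cdot P_{\cA_{D}^{0}}(q^{1 - s})$. By \eqref{eq: point count}
and \eqref{eq: formula for G},
\[
	\lim_{s \to 1} \frac{L(A, s)}{(1 - q^{1 - s})^{r}}
	= \frac{q^{\dim \cA_{D} - h}}{\chi(\cG) \cdot \# \cA_{D}^{0}(k)}
	= \chi(\cA)^{-1} \cdot q^{\chi(S, \Lie(\cA))}.
\]
This limit is non-zero, and $(1 - q^{1 - s}) / (s - 1)$ tends to $\log q$. The
theorem follows.
\end{proof}


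\begin{thebibliography}{LLSTT21}

\bibitem[Ana73]{Ana73}
S.~Anantharaman, \emph{Sch\'emas en groupes, espaces homog\`enes et espaces alg\'ebriques sur une base de dimension 1}, M\'em. Soc. Math. France \textbf{33} (1973).

\bibitem[Art74]{Art74}
M.~Artin, \emph{Supersingular $K3$ surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974).

\bibitem[AGV73]{AGV73}
M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA 4), Tome 3}, Lecture Notes in Math. 305, Springer, 1973.

\bibitem[AM77]{AM77}
M.~Artin and B.~Mazur, \emph{Formal groups arising from algebraic varieties}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977).

\bibitem[Bau92]{Bau92}
W.~Bauer, \emph{On the conjecture of Birch and Swinnerton-Dyer for abelian varieties over function fields in characteristic $p > 0$}, Invent. Math. \textbf{108} (1992).

\bibitem[B\'eg80]{Beg80}
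L.~B\'egueri, \emph{Dualit\'e sur un corps local \`a corps r\'esiduel alg\'ebriquement clos}, M\'em. Soc. Math. France (N.S.) \textbf{4} (1980).

\bibitem[BLR90]{BLR90}
S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[BO21]{BO21}
D.~Bragg and M.~Olsson, \emph{Representability of cohomology of finite flat abelian group schemes}, arXiv:2107.11492.

\bibitem[Con06]{Con06}
B.~Conrad, \emph{Chow's $K/k$-image and $K/k$-trace, and the Lang-N\'eron theorem}, Enseign. Math. (2) \textbf{52} (2006).

\bibitem[Del74]{Del74}
P.~Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES \textbf{43} (1974).

\bibitem[Dem72]{Dem72}
M.~Demazure, \emph{Lectures on $p$-divisible groups}, Lecture Notes in Math. 302, Springer, 1972.

\bibitem[Gei04]{Gei04}
T.~Geisser, \emph{Weil-\'etale cohomology over finite fields}, Math. Ann. \textbf{330} (2004).

\bibitem[GS20]{GS20}
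T.~H.~Geisser and T.~Suzuki, \emph{A Weil-\'etale version of the Birch and Swinnerton-Dyer formula over function fields}, J. Number Theory \textbf{208} (2020); arXiv:1812.03619.

\bibitem[GRS24]{GRS24}
S.~Ghosh, J.~Ray and T.~Suzuki, \emph{On $\mu$-invariants and isogenies for abelian varieties over function fields}, arXiv:2407.21431.

\bibitem[GM87]{GM87}
H.~Gillet and W.~Messing, \emph{Cycle classes and Riemann-Roch for crystalline cohomology}, Duke Math. J. \textbf{55} (1987).

\bibitem[GSY25]{GSY25}
L.~Grammatica, A.~N.~Skorobogatov and Y.~Yang, \emph{Brauer groups of abelian varieties over fields of finite characteristic}, arXiv:2511.08840.

\bibitem[Gro68]{Gro68}
A.~Grothendieck, \emph{Le groupe de Brauer III}, in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.

\bibitem[Gro72]{Gro72}
A.~Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 I)}, Lecture Notes in Math. 288, Springer, 1972.

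\bibitem[Haz78]{Haz78}
M.~Hazewinkel, \emph{Formal groups and applications}, Academic Press, 1978.

\bibitem[Ill79]{Ill79}
L.~Illusie, \emph{Complexe de de Rham-Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979).

\bibitem[Kah14]{Kah14}
B.~Kahn, \emph{A motivic formula for the $L$-function of an abelian variety over a function field}, arXiv:1401.6847.

\bibitem[KT03]{KT03}
K.~Kato and F.~Trihan, \emph{On the conjectures of Birch and Swinnerton-Dyer in characteristic $p > 0$}, Invent. Math. \textbf{153} (2003).

\bibitem[KM74]{KM74}
N.~M.~Katz and W.~Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. \textbf{23} (1974).

\bibitem[LLSTT21]{LLSTT21}
K.-F.~Lai, I.~Longhi, T.~Suzuki, K.-S.~Tan and F.~Trihan, \emph{On the $\mu$-invariants of abelian varieties over function fields of positive characteristic}, Algebra Number Theory \textbf{15} (2021).

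\bibitem[Mil75]{Mil75}
J.~S.~Milne, \emph{On a conjecture of Artin and Tate}, Ann. of Math. (2) \textbf{102} (1975).

\bibitem[Sch82]{Sch82}
P.~Schneider, \emph{Zur Vermutung von Birch und Swinnerton-Dyer \"uber globalen Funktionenk\"orpern}, Math. Ann. \textbf{260} (1982).

\bibitem[ST68]{ST68}
J.-P.~Serre and J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. (2) \textbf{88} (1968).

\bibitem[Suz20]{Suz20}
T.~Suzuki, \emph{Duality for cohomology of curves with coefficients in abelian varieties}, Nagoya Math. J. \textbf{240} (2020).

\bibitem[Tat68]{Tat68}
J.~Tate, \emph{On the conjectures of Birch and Swinnerton-Dyer and a geometric analog}, in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.

\bibitem[Ulm19]{Ulm19}
D.~Ulmer, \emph{On the Brauer-Siegel ratio for abelian varieties over function fields}, Algebra Number Theory \textbf{13} (2019).

\end{thebibliography}

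\end{document}
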